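\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the Spectral Stability of Periodic Waves of Arbitrary Amplitude in the Generalized Benjamin-Bona-Mahony Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give conditions under which the entire $L^2(\RM)$ spectrum of a periodic traveling wave of the generalized Benjamin-Bona-Mahony equation is purely imaginary, with no smallness assumption on the amplitude. For general nonlinearities it suffices that an explicit quartic polynomial be positive and that the effective potential obey a curvature bound. For the quadratic nonlinearity we determine exactly the potential wells in which every periodic wave is stable. Finally, for general nonlinearities, we prove full spectral stability near every solitary wave that satisfies the classical momentum condition.
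\end{abstract}

\section{Introduction}

This paper concerns spatially periodic traveling waves of the generalized Benjamin-Bona-Mahony (gBBM) equation
\begin{equation}\label{gbbm}
u_t-u_{xxt}+u_x+f(u)_x=0,\qquad f\in C^2(\RM).
\end{equation}
The choice $f(u)=u^2$ gives the BBM equation. A wave $u(x-ct)$ with $c>0$ satisfies
\begin{equation}\label{quad}
\frac c2u_x^2+V(u)=E,\qquad V(u)=F(u)-\frac{c-1}{2}u^2-au,
\end{equation}
where $F'=f$ and $a,E$ are constants. We call it \emph{spectrally stable} if the $L^2(\RM)$ spectrum of the linearization lies on the imaginary axis.

Johnson \cite{J} derived two indices for these waves. One detects co-periodic instability, and the other decides whether the spectrum near the origin is imaginary. For power nonlinearities he evaluated both in the solitary wave limit. As he points out, they do not decide spectral stability, since they leave the spectrum away from the origin uncontrolled at nonzero Floquet exponents. Later work on the solitary wave limit for KdV-type equations \cite{BMR1,BMR2}, and on the BBM modulation equations \cite{GLS}, is likewise co-periodic or modulational.

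The full stability results known to us for \eqref{gbbm} require small amplitude. H\u{a}r\u{a}gu\c{s} \cite{H} treated power nonlinearities with $a=0$. Hur and Pandey \cite{HP} showed that small BBM waves of wave number $k$ are stable for $k<2\sqrt{3/5}$ and modulationally unstable for $k>\sqrt3$. For the generalized KdV (gKdV) equation, stability is known for small waves \cite{HK,ARS} and in integrable cases such as \cite{BD}. At general amplitude there are bounds on the location of any unstable spectrum \cite{BHS}.

We prove three theorems, each of which controls the whole spectrum. First, for any $f$, a wave of period $T$ is stable if $V''(u)\le 2c$ along the wave, $T_E>0$, and
\[
\frac{\partial}{\partial E}\int_0^T(u-s)^4\,dx>0\qquad\text{for all }s\in\RM
\]
(Theorem \ref{thm:gen}). For the gKdV equation the bound on $V''$ is not needed. Second, for the BBM equation, \emph{all} periodic waves with given $(a,c)$ are stable if and only if
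\[
\sqrt{(c-1)^2+4a}\le 3c
\]
(Theorem \ref{thm:bbm}). This includes every wave with $a=0$ and $c>1$. Third, for any $f$, the periodic waves near a solitary wave whose momentum has positive derivative in $c$ are stable (Theorem \ref{thm:sol}). This upgrades the modulational stability in \cite[Theorem 4]{J} to spectral stability and removes the restriction to power laws.

The proofs rest on a Krein signature count in the spirit of \cite{HK,KM}. For each Floquet exponent it is enough to find one real value of the spectral parameter at which a self-adjoint pencil has at most one negative eigenvalue. For Theorems \ref{thm:gen} and \ref{thm:bbm} we bound the pencil from below by operators with a Perron-Frobenius structure. The use of total positivity in the Fourier variable, which enters Section 5, goes back to Albert \cite{A} and, for periodic waves, to Angulo Pava and Natali \cite{AN}.

Section 2 introduces the quartic above, and Section 3 gives the stability criterion. The three theorems are proved in Sections 4, 5 and 6. Section 7 states what remains open, and the appendix contains an estimate for Eisenstein series.

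\section{Properties of the Periodic Traveling Waves}

Let $u$ be a periodic solution of \eqref{quad} with simple turning points $u_-<u_+$ and minimal period $T$, normalized by $u(0)=u_-$. Put $\phi=u_x$. Then $u\in C^4$ is even about $0$ and $T/2$, and $\phi>0$ on $(0,T/2)$. With $a$ and $c$ fixed, define
\[
W(s)=\frac{\partial}{\partial E}\int_0^T(u-s)^4\,dx.
\]
This is a quartic with leading coefficient $T_E$. Our basic hypothesis is
\begin{equation}\tag{W}\label{W}
T_E>0\quad\text{and}\quad W(s)>0\ \text{ for all }s\in\RM .
\end{equation}

For small $\varepsilon>0$ let $I=(\varepsilon,\frac T2-\varepsilon)$, $II=(\frac T2+\varepsilon,T-\varepsilon)$ and $\Omega=I\cup II$. Define a signed measure on $[0,T)$ by
\[
\rho_\varepsilon=\frac{1_\Omega\,dx}{\phi^2}-m_0\delta_0-m_1\delta_{T/2},\qquad
m_0=\frac{2}{\varepsilon\phi'(0)^2},\quad m_1=\frac{2}{\varepsilon\phi'(T/2)^2}.
\]

\begin{lem}\label{lem:fp}
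For every polynomial $g$,
\[
\lim_{\varepsilon\to0}\int g(u)\,d\rho_\varepsilon=-c\,\frac{\partial}{\partial E}\int_0^Tg(u)\,dx.
\]
\end{lem}

\begin{proof}
Differentiating \eqref{quad} in $E$ gives $c(\phi u_E'-\phi'u_E)=1$, so
\[
\frac{g(u)}{c\phi^2}=\Big(g(u)\frac{u_E}{\phi}\Big)'-g'(u)u_E.
\]
Also $u_E'(0)=0$ and $u_E'(T/2)=-\phi'(T/2)T_E/2$. Hence, up to $\mathcal O(\varepsilon)$, the quotient $u_E/\phi$ equals $-m_0/(2c)$ at $x=\varepsilon$ and $m_1/(2c)-T_E/2$ at $x=T/2-\varepsilon$. Integrate over $I$ and double.
\end{proof}

Write $\phi^2=(u-u_-)(u_+-u)G(u)$. The function $G$ is positive and $C^1$ on $[u_-,u_+]$, and it gives a simple test for \eqref{W}.

\begin{lem}\label{lem:concave}
If $\sqrt G$ is concave and not affine, then \eqref{W} holds. This is the case whenever $f'$ is concave and strictly monotone on $[u_-,u_+]$.
\end{lem}

\begin{proof}
Let $g=(u-s)^4$ or $g=1$. The limit in Lemma \ref{lem:fp} is twice the Hadamard finite part of
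\[
\int_{u_-}^{u_+}\frac{g(u)\,du}{\big((u-u_-)(u_+-u)G(u)\big)^{3/2}},
\]
and we must show that it is negative. Let $R\le\sqrt G$ be the affine function that agrees with $\sqrt G$ at $u_\pm$. Replacing $G$ by $R^2$ adds a convergent positive integral. After this replacement, the substitution
\[
r=\frac{R(u_+)(u-u_-)}{R(u_-)(u_+-u)}
\]
turns the finite part into a positive multiple of
\[
\mathrm{f.p.}\!\int_0^\infty\frac{(A+Br)^4\,dr}{r^{3/2}(1+r)^3}=-\frac{3\pi}{8}(A-B)^2(5A^2+6AB+5B^2)\le0
\]
for some real $A,B$. The evaluation is a sum of five Beta integrals.

For the last claim, $cG/2$ is the second divided difference of $V$ at $u_-,u,u_+$. By the Hermite-Genocchi formula, $G$ inherits concavity and strict monotonicity from $V''$. Then $\sqrt G$ is concave, and it cannot be affine.
\end{proof}

\section{The Bloch Operators}

Put $L=-\partial_x^2-V''(u)/c$, so that $L\phi=0$, and put $k=-i\partial_x$. Linearizing \eqref{gbbm} in the moving frame gives the spectral problem
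\[
c\,\partial_xLv=\mu(1-\partial_x^2)v.
\]
Let $H_\theta$ be the space of $L^2_{\rm loc}$ functions with $v(x+T)=e^{i\theta}v(x)$, with the inner product of one period. By Floquet theory, the $L^2(\RM)$ spectrum is the union over $\theta$ of the eigenvalues $\mu$ on $H_\theta$.

For $0<\theta<2\pi$ the operator $k$ has spectrum $(\theta+2\pi\ZM)/T$ on $H_\theta$ and is invertible. With $\mu=ic\lambda$ the problem becomes
\begin{equation}\label{pencil}
Lv=\lambda Sv,\qquad S=k+k^{-1}.
\end{equation}
Stability means that every eigenvalue $\lambda$ is real. For a self-adjoint operator $A$ we write $A[v]=\langle Av,v\rangle$, and we let $n(A)$ denote the number of negative eigenvalues of $A$, or the negative index of a form.

\begin{lem}\label{lem:crit}
Suppose that for each $\theta\in(0,2\pi)$ there is $\lambda>0$ with $n(L-\lambda S)\le1$ on $H_\theta$. Then the wave is spectrally stable.
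\end{lem}

\begin{proof}
Fix $\theta\in(0,2\pi)$. As $\phi$ has two zeros per period, $0$ is an endpoint of the second gap of the Hill operator $L$. Hence $L$ is invertible on $H_\theta$ and $n(L)=2$.

Let $\lambda_1$ be the least $\lambda>0$ with $n(L-\lambda S)\le1$. Some analytic eigenvalue branch of $L-\lambda S$ vanishes at $\lambda_1$ and is negative just to the left of it. Its derivative at $\lambda_1$ is $-S[v_1]\ge0$, where $v_1$ is the normalized eigenvector. Thus $Lv_1=\lambda_1Sv_1$ and $L[v_1]\le0$. Complex conjugation maps $H_{2\pi-\theta}$ to $H_\theta$ and reverses the sign of $S$. It therefore gives an eigenpair $(\lambda_2,v_2)$ on $H_\theta$ with $\lambda_2<0$ and $L[v_2]\le0$.

Suppose that $(\lambda_0,v_0)$ is an eigenpair with $\lambda_0\notin\RM$. We have $\langle Lv_i,v_j\rangle=0$ whenever $\lambda_i\ne\bar\lambda_j$, which includes the case $i=j=0$. So $L\le0$ on the three-dimensional span of $v_0,v_1,v_2$, a contradiction.

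Finally, the eigenvalues at $\theta=0$ are isolated and of finite multiplicity. They are therefore limits of eigenvalues as $\theta\to0^+$.
\end{proof}

The next lemma transfers an index bound from a simpler operator to the pencil. We allow $S=k+\alpha k^{-1}$ with $\alpha>0$, which results from rescaling $x$. Define
\[
P_{b,\Lambda}=L-bk-b^2-\Lambda k^{-1},\qquad U_K=L-K+K^2k^{-2}.
\]

\begin{lem}\label{lem:shift}
Let $\kappa,\tau,\Lambda>0$ and $\kappa T<\theta<2\pi$. Suppose that $n(P_{b,\Lambda})\le1$ on $H_{\theta-\kappa T}$, that $U_K\ge0$ on $H_{\theta-\kappa T/2}$, and that
\begin{equation}\label{three}
\alpha(b+2\kappa+\tau\kappa)=\Lambda,\qquad \tau K^2\le\Lambda\kappa,\qquad
\kappa^2+b\kappa-b^2\le\tau\Big(K-\frac{\kappa^2}{4}\Big).
\end{equation}
Then $n(L-\lambda S)\le1$ on $H_\theta$ for $\lambda=\Lambda/(\alpha(1+\tau))$.
\end{lem}

\begin{proof}
Write $A^{(\kappa)}=e^{i\kappa x}Ae^{-i\kappa x}$, so that $k^{(\kappa)}=k-\kappa$ and $L^{(\kappa)}=L-2\kappa k+\kappa^2$. By the first relation in \eqref{three}, on $H_\theta$ we have
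\begin{align*}
(1+\tau)(L-\lambda S)={}&P_{b,\Lambda}^{(\kappa)}+\tau U_K^{(\kappa/2)}
+\Big[b^2-b\kappa-\kappa^2+\tau\Big(K-\frac{\kappa^2}4\Big)\Big]\\
&+\Big[\frac{\Lambda\kappa}{k(k-\kappa)}-\frac{\tau K^2}{(k-\kappa/2)^2}\Big].
\end{align*}
The spectrum of $k$ misses $[0,\kappa]$, so $0<k(k-\kappa)\le(k-\kappa/2)^2$. Both brackets are therefore nonnegative.
\end{proof}

\section{Stability Analysis for General Nonlinearities}

We begin with the case $b=0$, in which $P_{b,\Lambda}$ is the pencil of the gKdV equation.

\begin{prop}\label{prop:kdv}
If \eqref{W} holds, there is $\sigma>0$ such that
\[
n\big(L-4\sigma\sin(\theta/2)\,k^{-1}\big)\le1\quad\text{on }H_\theta\quad\text{for all }\theta\in(0,2\pi).
\]
\end{prop}

\begin{proof}
An affine change of $u$ affects neither $L$ nor \eqref{W}, so assume $u_-=0$ and $u_+=1$. Let $\omega=e^{i\theta/2}$. Consider the measures
\[
\nu=\nu(x)dx+\nu_0\delta_0+\nu_1\delta_{T/2}
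\]
on $[0,T)$ with density in $L^2(\Omega)$, and the forms
\begin{align*}
N[\nu]&=\int_\Omega\phi^2|\nu|^2dx-\frac{|\nu_0|^2}{m_0}-\frac{|\nu_1|^2}{m_1},\\
\mathcal Q_\theta[\nu]&=N[\nu]+\sigma\iint\big(u(x)-u(\tilde x)\big)^2\,\omega^{\sgn(x-\tilde x)}\,d\nu(\tilde x)\,d\bar\nu(x).
\end{align*}
We show that $n(\mathcal Q_0)=1$, deduce that $n(\mathcal Q_\theta)=1$, and then let $\varepsilon\to0$.

\emph{Step 1: the case $\theta=0$.} Put $A=u$, $B=1-u$ and $J=\int(B^2,AB,A^2)\,d\nu\in\CM^3$. The double integral in $\mathcal Q_0$ equals
\[
\Gamma[J]:=2\Re(J_0\bar J_2)-2|J_1|^2.
\]
The matrix $\Gamma$ has exactly one positive eigenvalue. For $z\in\RM^3$ we have $\Gamma^{-1}[z]=2z_0z_2-z_1^2/2$, and we set
\[
\mathcal H_\varepsilon[z]=\int(z_0B^2+z_1AB+z_2A^2)^2\,d\rho_\varepsilon,\qquad \mathcal H=\lim_{\varepsilon\to0}\mathcal H_\varepsilon .
\]
If $z\neq0$ and $\Gamma^{-1}[z]=0$, then $z_0B^2+z_1AB+z_2A^2$ is a nonzero multiple of $1$ or of some $(u-s)^2$. Hence $\mathcal H[z]<0$ by Lemma \ref{lem:fp} and \eqref{W}.

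Finsler's lemma states that a real quadratic form that is negative on the nonzero null vectors of a second form becomes negative definite on adding a suitable real multiple of the second. So $\mathcal H+\tau\Gamma^{-1}<0$ for some $\tau\in\RM$. Testing with $z=(0,1,0)$, where $\mathcal H>0$, shows that $\tau>0$. Set $\sigma=1/\tau$. Take $\varepsilon$ so small that $\mathcal H_\varepsilon+\tau\Gamma^{-1}<0$ and $\sigma^2m_0m_1>1$.

We compute the index of the form $N[\nu]+2\Re\langle J,z\rangle-\tau\Gamma^{-1}[z]$, $z\in\CM^3$, by Schur complements in two ways. Eliminating $z$ gives $n(\mathcal Q_0)+1$. Eliminating $\nu$ gives $n(N)+n(-\mathcal H_\varepsilon-\tau\Gamma^{-1})=2$. Hence $n(\mathcal Q_0)=1$.

\emph{Step 2: general $\theta$.} In the variables $(\nu_0,\bar\omega\nu_1)$, the block of $\mathcal Q_\theta$ belonging to the two atoms is
\[
\begin{pmatrix}-1/m_0&\sigma\\ \sigma&-1/m_1\end{pmatrix},
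\]
which has one eigenvalue of each sign. These variables couple to the density through $\sigma p_0$ and $\sigma p_1$ respectively, where
\[
p_0=\bar\omega\int_\Omega A^2\nu,\qquad p_1=\int_IB^2\nu+\bar\omega^2\int_{II}B^2\nu .
\]
Eliminating the atoms subtracts
\[
t\Big(\frac{|p_0|^2}{m_1}+\frac{|p_1|^2}{m_0}+2\sigma\Re(p_0\bar p_1)\Big),\qquad
t=\Big(1-\frac1{\sigma^2m_0m_1}\Big)^{-1}>1 .
\]
Thus $n(\mathcal Q_\theta)=1+n(\mathcal R_\theta)$, where
\[
\mathcal R_\theta[\nu]=\int_\Omega\phi^2|\nu|^2-\iint_{\Omega^2}R_\theta(x,\tilde x)\,\nu(\tilde x)\bar\nu(x)
\]
and $R_\theta$ is a Hermitian kernel. Let $x>\tilde x$, and put $X=A(x)B(\tilde x)$ and $Y=A(\tilde x)B(x)$, so that $u(x)-u(\tilde x)=X-Y$. The terms $|p_0|^2$ and $|p_1|^2$ contribute to $R_\theta$ nonnegative functions times powers of $\omega$. The rest of $R_\theta$ is $\sigma$ times
\[
\begin{array}{ll}
(t-1)(\omega X^2+\bar\omega Y^2)+\omega Y(2X-Y)+\bar\omega Y^2,&\quad x,\tilde x\in I,\\[2pt]
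(t-1)(\omega Y^2+\bar\omega X^2)+\omega X(2Y-X)+\bar\omega X^2,&\quad x,\tilde x\in II,\\[2pt]
(t-1)\,\omega(X^2+Y^2)+2\omega XY,&\quad x\in II,\ \tilde x\in I.
\end{array}
\]
Since $u$ increases on $I$ and decreases on $II$, we have $X\ge Y\ge 0$ in the first line and $Y\ge X\ge0$ in the second. So $R_\theta$ is a sum of powers of $\omega$ with nonnegative coefficients independent of $\theta$, and $|R_\theta|\le R_0$. Step 1 gives $\mathcal R_0\ge0$. Therefore $\mathcal R_\theta[\nu]\ge\mathcal R_0[\,|\nu|\,]\ge0$, and $n(\mathcal Q_\theta)=1$.

\emph{Step 3: the limit $\varepsilon\to0$.} Let $v\in H_\theta$ be smooth. Put $y=v/\phi$ on $\Omega+T\ZM$. Extend $y$ by its boundary values, as a constant on each of the two intervals of length $\varepsilon$ adjacent to a zero of $\phi$. Let $\nu=dy$ on $[0,T)$. On $\Omega$,
\[
|v'|^2-c^{-1}V''(u)|v|^2=\phi^2|y'|^2+\big(|v|^2\phi'/\phi\big)'.
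\]
On integration, the boundary terms at $x=\pm\varepsilon$ sum to $-2|v(0)|^2/\varepsilon+\mathcal O(\varepsilon)$. Since $\nu_0=2v(0)/(\varepsilon\phi'(0))+\mathcal O(\varepsilon)$, this equals $-|\nu_0|^2/m_0+\mathcal O(\varepsilon)$. The same holds at $T/2$, so $N[\nu]\to L[v]$.

On $[0,T)$ the operator $k^{-1}$ has kernel $\omega^{\sgn(x-\tilde x)}/(2\sin(\theta/2))$. Define
\[
g_j(x)=\frac1{2\sin(\theta/2)}\int\frac{(u(x)-u(\tilde x))^j}{j!}\,\omega^{\sgn(x-\tilde x)}d\nu(\tilde x).
\]
Then $g_0=iy$, $g_1'=\phi g_0$ and $g_2'=\phi g_1$. Hence $g_1=k^{-1}(\phi y)$ and $\int g_2\,d\bar\nu=-k^{-1}[\phi y]$. Since $\phi y\to v$ in $L^2$,
\[
\mathcal Q_\theta[\nu]\to L[v]-4\sigma\sin(\theta/2)\,k^{-1}[v].
\]
Suppose that the limit form had index at least two. It would then be negative definite on a two-dimensional space of smooth functions, and so would $\mathcal Q_\theta$ for small $\varepsilon$. This contradicts Step 2.
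\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:gen}
Let $f\in C^2$, and let $u$ be a periodic wave of \eqref{gbbm} that satisfies \eqref{W} and $V''\le2c$ on $[u_-,u_+]$. Then $u$ is spectrally stable.
\end{thm}

\begin{proof}
Take $K=2$. Since $L\ge k^2-2$, we have $U_2\ge(k-2k^{-1})^2\ge0$. For $\theta'\in(0,2\pi)$ let $\Lambda=4\sigma\sin(\theta'/2)$, and define $\kappa\in(0,\sqrt8)$ and $\tau$ by
\[
\tau=\frac{\kappa^2}{2-\kappa^2/4},\qquad(2+\tau)\kappa=\Lambda .
\]
The function $(2+\tau)\kappa$ increases from $0$ to $\infty$. So $\kappa$ depends continuously on $\theta'$ and tends to $0$ at both ends of $(0,2\pi)$. Hence every $\theta\in(0,2\pi)$ has the form $\theta'+\kappa T$.

With $\alpha=1$ and $b=0$, the first and third conditions in \eqref{three} hold with equality. The second holds because $\Lambda\kappa=\tau(4+\kappa^2/2)$. Now apply Proposition \ref{prop:kdv} and Lemmas \ref{lem:shift} and \ref{lem:crit}.
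\end{proof}

The waves of the gKdV equation $u_t+u_{xxx}+f(u)_x=0$ satisfy $u_x^2/2+V(u)=E$ with $V=F-cu^2/2-au$. Their spectral problem is \eqref{pencil} with $L=-\partial_x^2-V''(u)$ and $S=k^{-1}$. The proofs of Lemma \ref{lem:crit} and Proposition \ref{prop:kdv} apply unchanged and give the following.

\begin{cor}
For any $f\in C^2$, every periodic wave of the gKdV equation that satisfies \eqref{W} is spectrally stable.
\end{cor}

\begin{rem}
Take $f(u)=u^3$ and $a=0$. The dnoidal waves have $G=(u+u_-)(u+u_+)/(2c)$, so Lemma \ref{lem:concave} applies. They also have $V''<5(c-1)$. By Theorem \ref{thm:gen}, all dnoidal waves of the modified BBM equation with $1<c\le5/3$ are spectrally stable.
\end{rem}

\section{Stability Analysis for the BBM Equation}

Let $f(u)=u^2$. The potential $V$ has a well precisely when $(c-1)^2+4a>0$, and at the bottom of the well $V''/c$ equals
\[
\gamma=\frac{\sqrt{(c-1)^2+4a}}{c}.
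\]
We rescale $x$ by the factor $\sqrt\gamma$. Up to positive constants, the operators in \eqref{pencil} become
\[
L=k^2+q,\qquad S=k+\alpha k^{-1},\qquad\alpha=1/\gamma,
\]
where
\begin{equation}\label{qeq}
q''=\tfrac12(q^2-1),\qquad-2<q<1 .
\end{equation}
Denote the new period by $T=2\pi\ell$. Up to translation, $q=12\wp(x+i\beta\ell)$ for some $\beta>0$, where $\wp$ has half-periods $\pi\ell$ and $i\beta\ell$, and $g_2=1/12$. The classical expansions of $\wp$ and $g_2$ read
\begin{equation}\label{fourier}
\ell^2q=-E_2-\sum_{n\ne0}r_ne^{inx/\ell},\qquad r_n=\frac{6n}{\sinh\beta n},\qquad\ell^4=E_4,
\end{equation}
where
\[
E_2(\beta)=1-24\sum_{n\ge1}\frac{n}{e^{2\beta n}-1},\qquad
E_4(\beta)=1+240\sum_{n\ge1}\frac{n^3}{e^{2\beta n}-1}.
\]
In particular $\ell>1$, and the small amplitude limit is $\beta\to\infty$. The next two lemmas supply the operators needed in Lemma \ref{lem:shift}.

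\begin{lem}\label{lem:U}
We have $U_1=L-1+k^{-2}\ge0$ on $H_\theta$ for all $\theta\in(0,2\pi)$.
\end{lem}

\begin{proof}
Put $y=(q+1)/2\in(-\frac12,1)$ and $z=(y')^2$. Then $y''=y^2-y$. Moreover $z=\frac23y^3-y^2+C$ with $C<\frac13$, so $0\le z\le\frac13$. Let
\[
a_1=\tfrac23y',\qquad a_0=1-y+\tfrac12(a_1^2-a_1')=1-\tfrac23y-\tfrac13y^2+\tfrac29z .
\]
For $w\in H_\theta$ smooth, integration by parts gives
\[
U_1[w']=\int|w''|^2+2(y-1)|w'|^2+|w|^2=\int|w''+a_1w'+a_0w|^2+\Theta|w|^2,
\]
where
\begin{align*}
\Theta&=1-a_0^2-a_0''+(a_1a_0)'\\
&=\frac{y^2}9(8+8y-7y^2)+\frac z{27}(6-40y+16y^2)-\frac{4z^2}{81}\\
&\ge\frac{y^2}9(8+8y-7y^2)+\frac z{81}(14-120y+48y^2).
\end{align*}
The first term in the last line is nonnegative on $(-\frac12,1)$. If the second is negative, then $0<y<1$, and $z\le\frac13$ gives
\[
\Theta\ge\frac{8y^2}{9}+\frac{14-120y+48y^2}{243}=\frac{264y^2-120y+14}{243}>0 .\qedhere
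\]
\end{proof}

\begin{lem}\label{lem:P}
If $0<b<1/\ell$ and $\Lambda=b(1-b^2)$, then $n(P_{b,\Lambda})\le1$ on $H_{bT}$.
\end{lem}

\begin{proof}
Let $h=q+1$, so that $h''=h^2/2-h$ and $h$ has positive mean. For $v=k(e^{ibx}h)$, using $Lh'=0$, we find
\[
P_{b,\Lambda}v=be^{ibx}(-2h''+h^2-2h)=0 .
\]
Let $\psi_n$ be the coefficients of $-\ell^2v$ in the basis $e^{i(b+n/\ell)x}$. By \eqref{fourier}, $\psi_n=(b+n/\ell)r_n$ for $n\ne0$, while $\psi_0<0$. Thus $\psi_n<0$ for $n\le0$, and $\psi_n>0$ for $n\ge1$.

Define $r_0=r_1^2/r_2=6\coth\beta$. Since $x/\sinh x$ is log-concave and $r_0\ge r_1$, the sequence $(r_n)_{n\in\ZM}$ is log-concave. Hence all $2\times2$ minors of the matrix $(r_{n-m})$ are nonnegative. In our basis, $\ell^2P_{b,\Lambda}=\operatorname{diag}(M_n)-(r_{n-m})$, where
\[
M_n=\ell^2d(b+n/\ell)-E_2+r_0,\qquad d(s)=s^2-bs-b^2-\Lambda/s .
\]
The function $d$ increases on $[b,\infty)$, and $d(b)=-1$. Therefore
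\begin{equation}\label{M0}
M_1>M_0=6\coth\beta-E_2-\sqrt{E_4}>0 ,
\end{equation}
where the last inequality is proved in the appendix.

It follows that the sequence $\chi_n=\sum_mr_{n-m}\psi_m=M_n\psi_n$ satisfies $\chi_0<0<\chi_1$. Choose $t\in(0,1)$ with $(1-t)\chi_0+t\chi_1=0$, and put
\[
\varrho_n=(1-t)r_n+tr_{n-1},\qquad\varrho_*=(1-t)\varrho_0+t\varrho_1 .
\]
Then $\sum\varrho_n\psi_n=0$. Insert between rows $0$ and $1$ of $(r_{n-m})$ their convex combination with weights $1-t$ and $t$, and then do the same for the columns. This keeps all $2\times2$ minors nonnegative. Consequently $r_{n-m}\varrho_*-\varrho_n\varrho_m$ is nonnegative when $\psi_n\psi_m>0$ and nonpositive when $\psi_n\psi_m<0$.

The matrix $A=\ell^2P_{b,\Lambda}+\varrho\varrho^{\rm t}/\varrho_*$ thus satisfies $A\psi=0$, and $A_{nm}\psi_n\psi_m\le0$ for $n\ne m$. For finitely supported $z$,
\[
A[z]=-\frac12\sum_{n,m}A_{nm}\psi_n\psi_m\Big|\frac{z_n}{\psi_n}-\frac{z_m}{\psi_m}\Big|^2\ge0 .
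\]
So $P_{b,\Lambda}$ is a rank one perturbation of a nonnegative operator.
\end{proof}

\begin{thm}\label{thm:bbm}
Let $f(u)=u^2$, $c>0$ and $(c-1)^2+4a>0$. If $\gamma\le3$, every periodic wave with parameters $(a,c)$ is spectrally stable. If $\gamma>3$, all such waves of sufficiently small amplitude are spectrally unstable.
\end{thm}

\begin{proof}
By \eqref{qeq}, $V''/c<2\gamma$ along the wave. So the case $\gamma\le1$ follows from Theorem \ref{thm:gen} and Lemma \ref{lem:concave}.

Now let $1<\gamma\le3$, so that $\frac13\le\alpha<1$. We verify the hypothesis of Lemma \ref{lem:crit} at $\theta=\xi T$, where $0<\xi<1/\ell$.

If $\xi^2\ge1-\alpha$, take $\lambda=\xi$. Then
\[
L-\xi S=P_{\xi,\,\xi(1-\xi^2)}+\xi^2-\xi(\alpha+\xi^2-1)k^{-1}.
\]
On the spectrum of $k$ we have $k<0$ or $k\ge\xi$. In both cases the last two terms have a nonnegative sum, so Lemma \ref{lem:P} gives $n(L-\xi S)\le1$.

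Suppose instead that $\xi^2<1-\alpha$. For $0\le b\le\sqrt{1-\alpha}$ put $\Lambda=b(1-b^2)$, and let $\kappa\ge0$ solve
\[
\alpha(b+2\kappa+\Lambda\kappa^2)=\Lambda .
\]
The root $\kappa$ is continuous in $b$ and vanishes exactly at the two endpoints. We may therefore choose an interior $b$ with $b+\kappa=\xi$. Take $K=1$ and $\tau=\Lambda\kappa$. The first two conditions in \eqref{three} hold with equality, and the third becomes
\[
b^2-\kappa^2\ge b^3\kappa+\tfrac14\Lambda\kappa^3 .
\]
Since $\alpha\ge\frac13$, we have $b+2\kappa\le3\Lambda$, that is, $\kappa\le b-\frac32b^3$. So the left side is at least $b(b-\kappa)\ge\frac32b^4$, while the right side is at most $\frac54b^4$. Lemmas \ref{lem:shift}, \ref{lem:U} and \ref{lem:P} now give the required bound.

Finally, let $\gamma>3$ and $\epsilon=e^{-\beta}\ll1$. We exhibit a collision of eigenvalues of opposite signature, the mechanism studied in \cite{DT}. By \eqref{fourier}, $\ell=1+\mathcal O(\epsilon^2)$ and $r_n=12|n|\epsilon^{|n|}(1+\mathcal O(\epsilon^2))$ for $n\neq0$. At $\epsilon=0$ the operator $L-\lambda S$ has symbol $D(k)=k^2-1-\lambda S(k)$. For $\xi_0=\sqrt{1-3\alpha}$ and $\lambda_0=3\xi_0/2$,
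\[
kD(k)=(k-\xi_0-1)(k-\xi_0+1)(k+\xi_0/2).
\]
So $D$ vanishes on $\xi_0+\ZM$ only at $k_\pm=\xi_0\pm1$, and $D(\xi_0)=-3/2$. Also $S_\pm:=S(k_\pm)=(2\xi_0\pm4)/3$.

Eliminate all other Fourier modes for $(\xi,\lambda,\epsilon)$ near $(\xi_0,\lambda_0,0)$. This gives a symmetric $2\times2$ matrix, analytic in its arguments and real when they are real. Its diagonal entries are $D(\xi\pm1)+\mathcal O(\epsilon^2)$. Its off-diagonal entry is
\[
-r_2-r_1^2/D(\xi)+\mathcal O(\epsilon^3)=\epsilon^2\big(72+o(1)\big).
\]
The Jacobian of the diagonal entries with respect to $(\xi,\lambda)$ at $(\xi_0,\lambda_0,0)$ is
\[
D'(k_-)S_+-D'(k_+)S_-=\frac{4\xi_0^3}{1-\xi_0^2}\ne0 .
\]
Hence both diagonal entries vanish at some real point $(\xi_\epsilon,\lambda_\epsilon)\to(\xi_0,\lambda_0)$. At $\xi=\xi_\epsilon$ and $\lambda=\lambda_\epsilon+\epsilon^2z$, the determinant divided by $\epsilon^4$ converges to $S_+S_-z^2-72^2$, locally uniformly in $z\in\CM$. Since $S_+S_-<0$, Rouch\'e's theorem yields a pair of non-real eigenvalues $\lambda$.
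\end{proof}

The threshold $\gamma=3$ agrees with the critical wave number $\sqrt3$ of \cite{HP}, since small waves have wave number close to $\sqrt\gamma$.

\section{Stability in the Solitary Wave Limit}

We return to general $f\in C^2$. Fix $c>0$. Suppose that, for $a=a_0$, the potential $V$ has a nondegenerate local maximum $u_\infty$ with a homoclinic orbit $u_\infty+\Phi$, where $\Phi$ is even. With $u_\infty$ held fixed, $\Phi$ depends differentiably on $c$, and we define the momentum
\[
\mathcal N(c)=\frac12\int_\RM(\Phi^2+\Phi_x^2)\,dx .
\]
We say that periodic waves of speed $c$ \emph{approach} this solitary wave if $a\to a_0$ and their two turning points tend to $u_\infty$ and $u_\infty+\Phi(0)$.

\begin{thm}\label{thm:sol}
If $\mathcal N'(c)>0$, then all periodic waves sufficiently close to the solitary wave, in this sense, are spectrally stable.
\end{thm}

\begin{proof}
Translate so that $u(0)\to u_\infty+\Phi(0)$, and work on the cell $|x|\le T/2$. We have $T\to\infty$. By the standard estimates near a saddle, $w_0=u-u(T/2)$ and its first three derivatives are $\mathcal O(e^{-\delta|x|})$ on the cell for some $\delta>0$. They converge locally uniformly to $\Phi$ and its derivatives. All estimates below are uniform in $\theta$.

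Let $L_\infty=-\partial_x^2-V''(u_\infty+\Phi)/c$, $g=\Phi-\Phi''$ and $\zeta=c\,\partial_c\Phi$. Differentiating the profile equation in $c$ gives
\[
L_\infty\zeta=-g,\qquad d:=\langle g,\zeta\rangle=c\,\mathcal N'(c)>0 .
\]
The operator $L_\infty$ has one negative eigenvalue, kernel spanned by $\Phi'$, and positive essential spectrum. Since $L_\infty[\zeta]<0$, it is coercive on $\{g,\Phi'\}^\perp$. Consequently $L_\infty[r]+C|\langle r,g\rangle|^2+C|\langle r,\Phi'\rangle|^2$ is coercive on $H^1(\RM)$ for large $C$.

Take a smooth periodic partition $\chi_1^2+\chi_2^2=1$ with $\chi_j'=\mathcal O(1/T)$, where $\chi_1=1$ for $|x|\le T/4$ and $\chi_1=0$ for $T/3\le|x|\le T/2$. On the support of $\chi_2$ the potential of $L$ is bounded below by a positive constant. The IMS localization formula then gives, for large $T$,
\begin{equation}\label{coercive}
L[r]\ge\delta_1\|r\|_{H^1}^2\qquad\text{if }r\in H_\theta\text{ and }r\perp g,\Phi'\text{ on the cell},
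\end{equation}
with $\delta_1>0$ independent of $T$.

Given $\theta\in(0,2\pi)$, choose $\vartheta\in[-\pi,\pi]$ congruent to $\theta$ modulo $2\pi$. Set
\[
\lambda=|\vartheta|T^{-2},\qquad Q=L-\lambda S .
\]
Then $\|\lambda k^{-1}\|\le1/T$, so $\lambda S$ is $\mathcal O(1/T)$ as a map from $H^1$ to $L^2$. Thus \eqref{coercive} holds for $Q$, with $\delta_1/2$ in place of $\delta_1$.

Let $\chi$ be a smooth function with $\chi(x+T)=\chi(x)+1$ and $\chi=0$ for $|x|\le T/2-1$, whose derivatives are bounded independently of $T$. Define
\[
w=e^{i\vartheta\chi}w_0,\qquad v=w'=e^{i\vartheta\chi}\phi+i\vartheta\chi'w,\qquad\eta=e^{-\delta T/2}.
\]
Since $L\phi=0$, we have $L[e^{i\vartheta\chi}\phi]=\vartheta^2\int(\chi')^2\phi^2$. Also $S[v]=\operatorname{Im}\int(v'\bar v+w'\bar w)$. It follows that
\[
\|Lv\|=\mathcal O(|\vartheta|\eta),\qquad L[v]=\mathcal O(\vartheta^2\eta^2),\qquad S[v]=\mathcal O(|\vartheta|\eta^2).
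\]
Moreover $Sv=i(w-w'')=ig+o(1)$ in $L^2$. As $T^2\eta\to0$, we obtain
\[
Q[v]=o(\lambda^2),\qquad Qv=-i\lambda\big(g+o(1)\big).
\]

Let $\zeta_T\in H_\theta$ equal $\chi_1\zeta$ on the cell, so that $Q\zeta_T=-g+o(1)$. For $z=v-i\lambda\zeta_T$ we get
\[
\|Qz\|=o(\lambda),\qquad Q[z]=\lambda^2\big(2d-d+o(1)\big).
\]
For $s\in\CM$ and $r$ as in \eqref{coercive}, and for large $T$,
\[
Q[sz+r]\ge\tfrac12d\lambda^2|s|^2-o(\lambda)|s|\,\|r\|+\tfrac12\delta_1\|r\|^2\ge0 .
\]
Since $\langle z,\Phi'\rangle\to\|\Phi'\|^2\neq0$, these functions $sz+r$ form a subspace of codimension one. Hence $n(Q)\le1$, and Lemma \ref{lem:crit} applies.
\end{proof}

\begin{rem}
Let $f(u)=u^{p+1}$ with $p\ge1$, $u_\infty=0$ and $c>1$. Then $\mathcal N'(c)>0$ exactly when $p\le4$ or
\[
c>c_0(p)=\frac{p\big(1+\sqrt{2+p/2}\big)}{4+2p};
\]
see \cite{PW,J}. For $p>4$ and $1<c<c_0(p)$ the solitary wave is unstable \cite{PW}, and so are the nearby periodic waves \cite{G}. Thus Theorem \ref{thm:sol} settles the spectral stability of these long waves for every $c\ne c_0(p)$.
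\end{rem}

\section{Concluding Remarks}

We have obtained control of the whole spectrum for gBBM waves of arbitrary amplitude. The constant in Theorem \ref{thm:bbm} is optimal. The result nevertheless falls short of a classification of individual waves.

For the BBM equation, $\mathcal N=3c^2\gamma^{3/2}(1+\gamma/5)$, and $c\,\partial_c\gamma=1-\gamma$ at fixed $u_\infty$. So $\mathcal N'(c)>0$ exactly when $\gamma<5+2\sqrt{10}$. In a well with $3<\gamma<5+2\sqrt{10}$, the small waves are therefore unstable and the long waves are stable. We expect the transition to occur on the boundary of hyperbolicity of the modulation equations found in \cite{GLS}, but we have not proved this.

For general $f$, Theorem \ref{thm:gen} gives only a sufficient condition. Its constant $2$ cannot be replaced by any number larger than $3$, because every BBM wave satisfies \eqref{W}. We do not know whether it can be replaced by $3$.

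\section{Appendix}

Here we prove the inequality $M_0=6\coth\beta-E_2-\sqrt{E_4}>0$ used in \eqref{M0}.

Let $\beta\ge3/2$. Then $Q=e^{-2\beta}<1/20$, and
\[
E_4\le1+\frac{240\,Q(1+4Q+Q^2)}{(1-Q)^5}<25 .
\]
Since $6\coth\beta-E_2>5$, the inequality follows.

Let $\beta\le3/2$, and put $\beta'=\pi^2/\beta$. The modular transformation laws are
\[
E_4(\beta)=(\pi/\beta)^4E_4(\beta'),\qquad E_2(\beta)=6/\beta-(\pi/\beta)^2E_2(\beta').
\]
They give
\[
M_0=6\Big(\coth\beta-\frac1\beta\Big)-\frac{\pi^2}{\beta^2}\Big(\sqrt{E_4(\beta')}-E_2(\beta')\Big).
\]
By the partial fraction expansion of $\coth$, the first term is at least $12\beta/(\beta^2+\pi^2)>\beta/2$. Since $e^{-2\beta'}<10^{-5}$, the subtracted term is at most $150\pi^2\beta^{-2}e^{-2\pi^2/\beta}$. This is less than $\beta/100$, because $\beta^{-3}e^{-2\pi^2/\beta}$ increases on $(0,3/2]$ and is below $10^{-6}$ at $\beta=3/2$.

\end{document}
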